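\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\title{Divisor-sum fibers beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\A{\mathcal{A}}
\newcommand\E{\mathcal{E}}
\newcommand\N{\mathcal{N}}
\newcommand\Pp{\mathcal{P}}
\newcommand\Ss{\mathcal{S}}
\newcommand\Prob{\mathbb{P}}

\begin{document}

\begin{abstract}
Let $s(n)$ be the sum of the proper divisors of $n$. A conjecture of Erd\H{o}s, Granville, Pomerance, and Spiro asserts that the $s$-preimage of a set of density zero has density zero. Pollack, Pomerance, and Thompson proved this for all sets with counting function at most $x^{1/2+o(1)}$. We prove it for all sets with counting function $O(x^{12/19})$, where $12/19=0.6315\ldots$. For preimages whose prime factors are at most $x^b$, we obtain the exponent $\frac23-\frac13\sqrt b$. The main tool is a sieve for sets of lattice points in which one coordinate is reduced modulo $p+1$ and the other modulo $p$.
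\end{abstract}

\maketitle

\section{Introduction}

Write $s(n)=\sigma(n)-n$ for the sum of the proper divisors of $n$. This function can be very far from injective: it sends every prime to $1$, and it sends a product $pq$ of distinct primes to $p+q+1$. One expects, however, that such collapsing is confined to a thin set of inputs. Erd\H{o}s, Granville, Pomerance, and Spiro \cite{egps} made this expectation precise.

\begin{conjecture}\label{conj}
If $\A$ has asymptotic density zero, then so does $s^{-1}(\A)$.
\end{conjecture}

The conjecture is known for several sets with arithmetic or digital structure. These include the primes \cite{pollack14}, the palindromes \cite{pollack15}, the sums of two squares \cite{troupe}, and the integers with missing digits \cite{bcddt}. Much less is known when only the size of $\A$ is given. Building on ideas of Booker \cite{booker}, Pollack, Pomerance, and Thompson \cite[Theorem 1.2]{ppt} showed that if $\#\A\le x^{1/2+o(1)}$, then only $o(x)$ integers $n\le x$ have $s(n)\in\A$. Theirs is still the general result quoted in the recent paper \cite{bddpt}. We raise the exponent.

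\begin{thm}\label{thm:main}
Let $\A$ be a set of at most $x^{12/19}$ positive integers. As $x\to\infty$,
\[ \#\{n\le x: s(n)\in\A\}=o(x), \]
uniformly in $\A$. Moreover, Conjecture \ref{conj} holds for every set whose counting function is $O(x^{12/19})$.
\end{thm}

\noindent For example, $\log 2/\log 3<12/19$. So the base $3$ case of the density statement in \cite{bcddt} follows from the size of the set alone.

Theorem \ref{thm:main} comes from a bound on fibers that is valid once a small set of inputs has been discarded.

\begin{thm}\label{thm:fibers}
There are sets $\E(x)\subset[1,x]$ with $\#\E(x)=o(x)$ such that every positive integer has at most $x^{0.3683}$ $s$-preimages in $[1,x]\setminus\E(x)$.
\end{thm}

The estimate in \cite{ppt} is strongest when $n$ has large prime factors. Our method does better than Theorem \ref{thm:main} when all the prime factors of $n$ are small.

\begin{thm}\label{thm:smooth}
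Fix $0<b\le 1$. If $\#\A\le x^{2/3-\sqrt b/3}$, then the number of $n\le x$ with $P(n)\le x^b$ and $s(n)\in\A$ is $o(x)$, uniformly in $\A$.
\end{thm}

\noindent Recall that the $n\le x$ with $P(n)\le x^b$ make up a positive proportion of all $n\le x$. We do not prove Conjecture \ref{conj}, and we have not been able to reach the exponent $2/3$ for unrestricted $n$.

Here is the idea. As in \cite{booker,ppt}, we factor $n=me$, sum over $m$, and count the $e$ that give a prescribed value of $s(me)$. Two solutions $e,e'$ satisfy
\[ \sigma(m)\bigl(\sigma(e)-\sigma(e')\bigr)=m(e-e'). \]
In \cite{ppt} one extracts a single congruence, whose modulus is about as large as $m$. But typically each large prime $p\mid m$ supplies two congruences,
\begin{equation}\label{eq:two}
e\equiv e'\pmod{p+1},\qquad \sigma(e)\equiv\sigma(e')\pmod p.
\end{equation}
If all of these acted independently, they would determine $e$ as soon as $m>x^{1/3}$, and the exponent would be $2/3$. The difficulty is that the two moduli in \eqref{eq:two} determine each other, so we cannot average over one while holding the other fixed. We therefore replace $p+1$ by a slightly smaller divisor $\ell$, chosen so that many primes $p$ share the same $\ell$. H\"older's inequality then compares the effect of \eqref{eq:two} with the effects of two simpler conditions. The first is a congruence modulo $\ell$ alone. The second is a congruence on $\sigma(e)$ modulo a product of several primes sharing $\ell$.

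This comparison is carried out in \S\ref{sec:sieve} and leads to a recursion, which we estimate in \S\ref{sec:rec}. The theorems are deduced in \S\S\ref{sec:main}--\ref{sec:smooth}. Besides the factorization $n=me$, we take from \cite{ppt} the use of the estimate $s(e)\ll e/P^-(e)$. Our treatment of the modulus $\ell$ is the counting argument behind Gallagher's larger sieve \cite{gallagher}. Lemma \ref{lem:holder} is a counting form of the subadditivity of entropy, and its case $J=2$ is the trivial bound in the projection problem studied by Katz and Tao \cite{kt}. Exchanging one random constraint at a time is in the spirit of the interpolation method (see \cite{bgt}).

\subsection*{Notation}
The letters $p$ and $q$ denote primes. We write $P(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, and $\tau(n)$ for the number of divisors of $n$; recall that $\tau(n)=n^{o(1)}$. We put $u^+=\max\{u,0\}$. Throughout, $x\to\infty$, and an event is \emph{likely} if its probability is $1-o(1)$. We let $\Pp(h)$ be the set of primes in $(x^h,2x^h]$.

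We use Brun's sieve in the following form (see \cite[Theorem 2.2]{hr}). If for each prime $q\le N$ we remove $k(q)\le\min\{2,q-1\}$ residue classes modulo $q$, then $O(N\prod_{q\le N}(1-k(q)/q))$ integers in $[1,N]$ remain.

\section{Sieving modulo $p$ and $p+1$}\label{sec:sieve}

In this section $\delta>0$ is fixed. We begin by choosing the divisor $\ell$.

\begin{lem}\label{lem:ell}
For $\delta\le h\le 1$, one can assign to each $p\in\Pp(h)$ a divisor $\ell(p)$ of $p+1$ so that the following hold, uniformly in $h$.
\begin{enumerate}
\item[(i)] If $0<|d|\le x$, then the proportion of $p\in\Pp(h)$ with $\ell(p)\mid d$ is at most $x^{-h+o(1)}$.
\item[(ii)] The number of distinct values of $\ell(p)$ is $o(\#\Pp(h))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z=\exp(\sqrt{\log x})$. If $p+1$ has a prime factor in $(\log^2x,z]$, divide $p+1$ by the least such prime to obtain $\ell(p)$. Otherwise put $\ell(p)=p+1$. Each value is taken at most $z$ times. So at most $z\tau(|d|)=x^{o(1)}$ primes have $\ell(p)\mid d$, which gives (i), as $\#\Pp(h)\gg x^h/\log x$.

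The primes of the first kind give $O(x^h/\log^2x)$ values. By Brun's sieve, the number of primes of the second kind is
\[ \ll_\delta \frac{x^h}{\log x}\cdot\frac{\log\log x}{\log z}. \]
This proves (ii).
\end{proof}

If $\Pi$ is a partition of a set, we write $\Pi(Z)$ for the class containing $Z$.

\begin{lem}\label{lem:holder}
Let $Z$ be a uniformly random element of a finite set $\Ss$. Independently of $Z$, let a random variable $\xi$ and random partitions $\Pi,\Pi_1,\dots,\Pi_J$ of $\Ss$ be given. Assume that $\xi$ determines $\Pi$, that each $\Pi_i$ refines $\Pi$, and that the $\Pi_i$ are independent and identically distributed conditionally on $\xi$. For $K,M,N>0$, put $T=KN^{1-1/J}M^{1/J}$. Then
\[ \Prob\bigl(\#\Pi_1(Z)>T\bigr)\le \Prob\bigl(\#\Pi(Z)>N\bigr)+\Bigl(K^{-J}+\Prob\Bigl(\#\bigcap_{i=1}^J\Pi_i(Z)>M\Bigr)\Bigr)^{1/J}. \]
\end{lem}

\begin{proof}
Let $E_i$ be the event that $\#\Pi(Z)\le N$ and $\#\Pi_i(Z)>T$. Conditionally on $(Z,\xi)$, these events are independent and equally probable. So $\Prob(E_1)^J\le\Prob(E_1\cap\dots\cap E_J)$ by H\"older's inequality.

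Now fix all the partitions, and a class $C$ of $\Pi$ with $\#C\le N$. Each $\Pi_i$ has at most $\#C/T$ classes inside $C$ of size exceeding $T$. Choosing one such class for each $i$ gives at most $(\#C/T)^J$ intersections. Those intersections that have size at most $M$ together contain at most $M(\#C/T)^J\le K^{-J}\#C$ points. Summing over $C$, we find that
\[ \Prob(E_1\cap\dots\cap E_J)\le K^{-J}+\Prob\Bigl(\#\bigcap_i\Pi_i(Z)>M\Bigr), \]
and the lemma follows.
\end{proof}

For real $u$, call a nonempty set $\Ss$ of points $(X,Y)\in\mathbb{Z}^2$ a \emph{$u$-set} if the first coordinates are distinct and lie in $[1,x]$, while the second coordinates are distinct and any two differ by less than $x^u$. Given $Z=(X,Y)\in\Ss$ and primes $p_1,\dots,p_j$, define the \emph{cell}
\[ C(Z;p_1,\dots,p_j)=\{(X',Y')\in\Ss:\ p_i+1\mid X-X'\text{ and }p_i\mid Y-Y'\text{ for }1\le i\le j\}. \]
For fixed primes, the cells partition $\Ss$.

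Given positive numbers $h_1,\dots,h_j$, define functions $U_0,\dots,U_j$ by $U_0(u)=u^+$ and
\begin{equation}\label{eq:rec}
U_i(u)=\min_{J=1,2,\dots}\Bigl\{\Bigl(1-\frac1J\Bigr)\bigl(U_{i-1}(u)-h_i\bigr)^++\frac1J\,U_{i-1}(u-Jh_i)\Bigr\}.
\end{equation}
By induction, $U_i$ is nonnegative and vanishes for $u\le0$. Once $J\ge u/h_i$, the second term in \eqref{eq:rec} is zero, while the first is nondecreasing in $J$. So the minimum exists, and if $u\le1$ and $h_i\ge\delta$, it is attained for some $J\le\lceil1/\delta\rceil$.

\begin{prop}\label{prop:cells}
Fix $j\ge0$ and $\epsilon>0$. Let $u\le1$, let $\Ss$ be a $u$-set, and let $h_1,\dots,h_j\in[\delta,1]$. Choose $Z\in\Ss$ and $p_i\in\Pp(h_i)$, for $1\le i\le j$, uniformly and independently. Then it is likely that
\[ \#C(Z;p_1,\dots,p_j)\le x^{U_j(u)+\epsilon}, \]
uniformly in $u$, $\Ss$, and the $h_i$.
\end{prop}

\begin{proof}
We induct on $j$. The case $j=0$ holds since $\#\Ss\le2x^{u^+}$. Let $j\ge1$, write $h=h_j$, and let $J\le\lceil1/\delta\rceil$ attain the minimum defining $U_j(u)$.

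Let $\ell$ be the value of $\ell(p)$ at a uniformly random $p\in\Pp(h)$. Given $\ell$, choose $q_1,\dots,q_J$ independently and uniformly from the primes $q\in\Pp(h)$ with $\ell(q)=\ell$. Make these choices independently of $Z,p_1,\dots,p_{j-1}$. Each $q_i$ is uniformly distributed on $\Pp(h)$. The probability that two specified $q_i$ coincide is the number of values of $\ell$ divided by $\#\Pp(h)$. So by Lemma \ref{lem:ell}(ii), it is likely that the $q_i$ are distinct. It is also likely that none of them is among $p_1,\dots,p_{j-1}$.

Write $Z=(X,Y)$ and $C'=C(Z;p_1,\dots,p_{j-1})$, and define partitions of $\Ss$ by
\[ \Pi(Z)=\{(X',Y')\in C':\ell\mid X-X'\},\qquad \Pi_i(Z)=\{(X',Y')\in\Pi(Z):q_i\mid Y-Y'\}. \]
These satisfy the hypotheses of Lemma \ref{lem:holder}, with $\xi=(p_1,\dots,p_{j-1},\ell)$.

We first bound $\Pi(Z)$. By induction, it is likely that $\#C'\le x^{U_{j-1}(u)+\epsilon}$. Since $\ell$ is independent of $Z$ and $C'$, Lemma \ref{lem:ell}(i) shows that each point of $C'$ other than $Z$ lies in $\Pi(Z)$ with conditional probability at most $x^{-h+o(1)}$. By Markov's inequality, it is likely that
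\[ \#\Pi(Z)\le N:=x^{(U_{j-1}(u)-h)^++3\epsilon}. \]

Next we bound the intersection of the $\Pi_i(Z)$. Condition on distinct $q_1,\dots,q_J$, and put $Q=q_1\cdots q_J>x^{Jh}$. Condition also on the residue $Y_0$ of $Y$ modulo $Q$. The map $(X',Y')\mapsto(X',(Y'-Y_0)/Q)$ takes the points of $\Ss$ with $Y'\equiv Y_0\pmod Q$ bijectively onto a $(u-Jh)$-set. The image of $Z$ is uniformly distributed on this set, and $p_1,\dots,p_{j-1}$ retain their distribution. Provided that none of these primes divides $Q$, the map takes $\bigcap_i\Pi_i(Z)$ into the cell of the image of $Z$. By induction, it is therefore likely that
\[ \#\bigcap_i\Pi_i(Z)\le M:=x^{U_{j-1}(u-Jh)+\epsilon}. \]

Lemma \ref{lem:holder}, with $K=x^\epsilon$, now shows that $\#\Pi_1(Z)\le x^{U_j(u)+4\epsilon}$ is likely. Since $\ell\mid q_1+1$, we have $C(Z;p_1,\dots,p_{j-1},q_1)\subset\Pi_1(Z)$. As $q_1$ may play the role of $p_j$ and $\epsilon$ is arbitrary, the induction is complete.
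\end{proof}

One further random prime, which may be very small, halves the exponent when we pass from congruences to an equation.

\begin{prop}\label{prop:lines}
In the setting of Proposition \ref{prop:cells}, let $h_0\in[\delta,1]$ and let $\gamma\le x$ be a positive integer. Choose $p_0\in\Pp(h_0)$ uniformly and independently of the other choices. Then it is likely, uniformly in all the data, that the linear form
\begin{equation}\label{eq:form}
F(X,Y)=\gamma\,Y\prod_{i=0}^j(p_i+1)-X\prod_{i=0}^jp_i
\end{equation}
takes the value $F(Z)$ at no more than $x^{U_j(u)/2+\epsilon}$ points of $\Ss$.
\end{prop}

\begin{proof}
An integer of size at most $3x$ has $O_\delta(1)$ prime factors exceeding $x^\delta$. So it is likely that the two coefficients of $F$ are coprime. In that case, $F(Z')=F(Z)$ implies that $Z'\in C(Z;p_1,\dots,p_j)$.

Let $\xi=(p_1,\dots,p_j)$, and let $\Pi$ be the partition into cells. Let $\Pi_1$ and $\Pi_2$ be the refinements of $\Pi$ by the level sets of $F$, for two independent choices of $p_0$. It is likely that these two choices differ. Then the two forms are not proportional, and $\Pi_1(Z)\cap\Pi_2(Z)=\{Z\}$. Apply Lemma \ref{lem:holder} with $J=2$, $M=1$, $N=x^{U_j(u)+\epsilon}$, and $K=x^{\epsilon/2}$.
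\end{proof}

\section{Estimating the recursion}\label{sec:rec}

Put $t=h_1+\dots+h_j$. If the congruences defining a cell were independent, the cell would have size about $x^{(u-2t)^+}$. We bound $U_j(u)$ by a smoothed version of $(u-2t)^+$. For real $R$ and $w\ge0$, let
\begin{equation}\label{eq:Phi}
\Phi(R,w)=\max_{0\le\nu\le1}\bigl\{(1-\nu^2)R+2\nu(1-\nu)w\bigr\}=
\begin{cases}R+\dfrac{w^2}{R+2w}&\text{if }R>-w,\\[2mm] 0&\text{if }R\le-w.\end{cases}
\end{equation}
From the first expression, $\Phi$ is convex, homogeneous of degree one, and nondecreasing in each variable. Its slopes in $R$ lie in $[0,1]$, and $\Phi(R,0)=R^+$. Also, $\Phi(R,w)\le R+w^2/(R+2w)$ whenever $R+2w>0$.

Call a pair $(w,\Delta)$ \emph{admissible} if for every real $R$ there is a positive integer $J$ with
\begin{equation}\label{eq:adm}
\Bigl(1-\frac1J\Bigr)\bigl(\Phi(R,w)-1\bigr)^++\frac1J\,\Phi(R-J,w)\le\Phi(R-2,w+\Delta).
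\end{equation}

\begin{lem}\label{lem:adm}
\emph{(i)} The pair $(0,5/4)$ is admissible.

\emph{(ii)} Let $0<\Delta<1$ and $\rho=2-2\Delta$. Suppose that $W\ge\rho$, that $0\le\lambda\le\Delta$, that $\rho+2\lambda>1$, and that
\begin{equation}\label{eq:crit}
\frac{\rho+2\lambda-1}{\rho+\lambda^2}\,\min_{0\le\nu\le1}\bigl(2W\Delta+\Delta^2-2\lambda W\nu+\rho\nu^2\bigr)\ge1+\frac1{4W+1}.
\end{equation}
Then $(w,\Delta)$ is admissible for every $w\ge W$.
\end{lem}

\begin{proof}
We treat both parts together, with $\rho=2-2\Delta=-1/2$ in (i). Write $V=\Phi(R,w)$. Since $\Phi(R-J,w)=0$ for large $J$, we may assume that $\Phi(R-2,w+\Delta)<(V-1)^+$. In particular, $V>1$.

We claim that $R-2>-(w+\Delta)$. In (i) this holds because $R=V>1$. If it failed in (ii), we would have
\[ V\le\Phi(2-\Delta-w,w)=\frac{(2-\Delta)^2}{2-\Delta+w}\le1, \]
because $w\ge\rho\ge(2-\Delta)(1-\Delta)$. This proves the claim.

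Put $y=R+2w>0$. By \eqref{eq:Phi},
\[ \Phi(R-2,w+\Delta)=V-2+g,\qquad\text{where}\quad g=\frac{(w+\Delta)^2}{y-\rho}-\frac{w^2}{y}. \]
Clearly $g>0$, and $g<1$ by our assumption. Set
\[ \nu=\sqrt g,\qquad k=\nu\sqrt y,\qquad \zeta=w/\sqrt y,\qquad \Gamma=(k-\zeta)^2-1. \]
Then $k\zeta=w\nu$. Expanding $(w+\Delta)^2=(\nu^2+\zeta^2)(y-\rho)$ gives
\begin{equation}\label{eq:k}
k^2=2w\Delta+\Delta^2+\rho(\zeta^2+\nu^2).
\end{equation}

In (i) we have $k>\zeta=0$, and \eqref{eq:k} gives $\Gamma=\frac9{16}-\frac g2$. So
\begin{equation}\label{eq:Gi}
\Gamma=g(1-g)+(g-\tfrac34)^2\ge g(1-g).
\end{equation}
In (ii), equation \eqref{eq:k} gives
\[ k^2-2\lambda k\zeta-\rho\zeta^2=2w\Delta+\Delta^2-2\lambda w\nu+\rho\nu^2. \]
Since $\lambda\nu\le\Delta$ and $w\ge W$, the right side is at least the minimum in \eqref{eq:crit}, which is positive. As $\rho+2\lambda>1$, this forces $k>\zeta$. Moreover, \eqref{eq:crit} and the identity
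\[ (\rho+\lambda^2)(k-\zeta)^2-(\rho+2\lambda-1)(k^2-2\lambda k\zeta-\rho\zeta^2)=\bigl((1-\lambda)k-(\rho+\lambda)\zeta\bigr)^2 \]
show that
\begin{equation}\label{eq:Gii}
\Gamma\ge\frac1{4W+1}\ge\frac1{4w+1}.
\end{equation}

It remains to find $J$. Define
\[ D(v)=\Phi(v,w)-(1-\nu^2)v-2\nu(1-\nu)w. \]
This function is convex and nonnegative. It vanishes at $v_0=w/\nu-2w$, and $v_0<R$ because $k>\zeta$. When $v+2w>0$, we have
\begin{equation}\label{eq:D}
D(v)\le\Bigl(\nu\sqrt{v+2w}-\frac{w}{\sqrt{v+2w}}\Bigr)^2,
\end{equation}
with equality if $v>-w$. In particular, $D(R)=\Gamma+1$.

Now \eqref{eq:adm} is equivalent to $\Phi(R-J,w)\le V-1-(1-g)J$, and hence to $D(R-J)\le\Gamma$. The closed interval $I=\{v:D(v)\le\Gamma\}$ contains $v_0$ but not $R$, so it lies to the left of $R$. It is thus enough to show that $I$ has length at least $1$.

The slopes of $D$ lie in $[-(1-g),g]$, so the length of $I$ is at least
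\[ \frac\Gamma g+\frac\Gamma{1-g}=\frac{\Gamma}{g(1-g)}. \]
By \eqref{eq:Gi}, this settles (i). By \eqref{eq:Gii}, it also settles (ii) when $1-g\le1/(4w+1)$. In the remaining case, $g<4w/(4w+1)\le4w\Gamma$. By \eqref{eq:D}, the interval $I$ contains every $v$ for which $\sqrt{v+2w}$ lies between the two numbers $(\sqrt{\Gamma+4\nu w}\pm\sqrt\Gamma)/(2\nu)$. So its length is at least
\[ \frac{\sqrt{\Gamma(\Gamma+4\nu w)}}{\nu^2}\ge\sqrt{\frac{4w\Gamma}{\nu^3}}\ge\sqrt{\frac{4w\Gamma}{g}}\ge1.\qedhere \]
\end{proof}

Define a nonincreasing sequence $\Delta_i$, with partial sums $W_i=\Delta_1+\dots+\Delta_i$ and $W_0=0$, by
\[ \Delta_1=1.25,\quad\Delta_2=0.75,\quad\Delta_3=0.5,\quad\Delta_4=0.42,\quad\Delta_5=\dots=\Delta_{18}=0.37, \]
and $\Delta_i=2/W_{i-1}$ for $i\ge19$. Thus $W_1,\dots,W_4$ are $1.25$, $2$, $2.5$, $2.92$, and $W_{18}=8.1$. Let $W(r)$, for $r\ge0$, be the piecewise linear function with $W(i)=W_i$.

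\begin{prop}\label{prop:U}
If $\beta\ge h_1\ge\dots\ge h_j>0$ and $t=h_1+\dots+h_j$, then for every real $u$,
\[ U_j(u)\le\Phi\bigl(u-2t,\ \beta W(t/\beta)\bigr). \]
\end{prop}

\begin{proof}
We first check that $(w,\Delta_i)$ is admissible whenever $i\ge2$ and $w\ge W_{i-1}$. For $i\le18$ this follows from Lemma \ref{lem:adm}(ii), with the following parameters.
\[
\begin{array}{c|ccc|cc}
i&W&\Delta&\lambda&\text{left side of \eqref{eq:crit}}&\text{right side of \eqref{eq:crit}}\\ \hline
2&1.25&0.75&0.56&>1.1716&<1.1667\\
3&2&0.5&0.39&>1.1114&<1.1112\\
4&2.5&0.42&0.32&>1.0929&<1.0910\\
5,\dots,18&2.92&0.37&0.27&>1.0829&<1.0789
\end{array}
\]
(The minimum in \eqref{eq:crit} occurs at $\nu=1$ in the first row, and at $\nu=\lambda W/\rho$ in the others.) For $i\ge19$, take $W=W_{i-1}>8$ and $\lambda=0$. Then $\rho>3/2$ and $W\Delta=2$, so the left side of \eqref{eq:crit} exceeds $4/3$, which is enough.

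Put $t_i=h_1+\dots+h_i$ and $w_i=\Delta_1h_1+\dots+\Delta_ih_i$. We claim that $U_i(u)\le\Phi(u-2t_i,w_i)$ for all $u$. This is clear for $i=0$. For $i\ge1$, the ordering of the $h_i$ gives $w_{i-1}/h_i\ge W_{i-1}$. So the pair $(w_{i-1}/h_i,\Delta_i)$ is admissible; when $i=1$, this is Lemma \ref{lem:adm}(i). Apply \eqref{eq:adm} with $R=(u-2t_{i-1})/h_i$ and multiply by $h_i$. In view of \eqref{eq:rec}, the claim for $i$ follows from the claim for $i-1$.

Finally, the $\Delta_i$ are nonincreasing, and the $h_i$ lie in $[0,\beta]$ and have sum $t$. Hence $w_j\le\beta W(t/\beta)$.
\end{proof}

\section{Preimages of sparse sets: Proof of Theorems \ref{thm:main} and \ref{thm:fibers}}\label{sec:main}

The next proposition converts bounds for the recursion into bounds for fibers.

\begin{prop}\label{prop:transfer}
Fix $0<\theta\le1/2$, $0<b\le1$, and $\mu>0$. Suppose that
\begin{equation}\label{eq:hyp}
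t+\tfrac12U_j(1-t-\beta)\le\mu
\end{equation}
whenever $j\ge0$, $b\ge\beta\ge h_1\ge\dots\ge h_j>0$, and $t=h_1+\dots+h_j$ satisfies $t\le\theta<t+\beta$. Then for each $\epsilon>0$ there is a set $\E$ of $o(x)$ integers such that every positive integer has at most $x^{\mu+\epsilon}$ $s$-preimages $n\le x$ with $n\notin\E$ and $P(n)\le x^b$.
\end{prop}

\begin{proof}
Fix $0<\eta\le1/10$, and put $\delta=\eta^2/2$. For large $x$ we construct a set of size $O(\eta x)$, with an absolute implied constant, outside of which the bound $x^{\mu+4\eta}$ holds. Letting $\eta$ tend to $0$ sufficiently slowly then proves the proposition.

Let $c$ be the largest divisor of $n$ composed of primes not exceeding $x^{\eta^2}$. We begin by discarding those $n\le x$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $n\le x^{1-\eta}$,
\item[(b)] $n$ has no prime factor up to $\log x$,
\item[(c)] $p^2\mid n$ for some $p>x^{\eta^2}$,
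\item[(d)] $c>x^\eta$,
\item[(e)] $n$ has no prime factor in $(x^{\eta^2},x^\eta]$.
\end{enumerate}
Conditions (a) and (c) remove $o(x)$ integers. By Brun's sieve, (b) removes $o(x)$ and (e) removes $O(\eta x)$. Since
\[ \sum_{n\le x}\log c\le x\sum_{p\le x^{\eta^2}}\frac{\log p}{p-1}\ll\eta^2x\log x, \]
condition (d) also removes $O(\eta x)$.

For a prime $p>x^{\eta^2}$, define $h(p)$ by letting $x^{h(p)}$ be the largest power of $2$ that is less than $p$. Then $p\in\Pp(h(p))$, and $h(p)\ge\delta$ for large $x$.

Let $n$ be a surviving integer with $P(n)\le x^b$, and let $p_0=P^-(n/c)$, so that $p_0\le x^\eta$. The number $n/(cp_0)$ is squarefree and exceeds $x^{1-3\eta}$. So the values of $h(\cdot)$ at its prime factors have sum greater than $1/2$. Take these primes in increasing order for as long as the sum of their $h$-values is at most $\theta$. This gives a factorization
\[ n=c\,p_0\,p_1\cdots p_j\,e,\qquad p_0<p_j<\dots<p_1<P^-(e), \]
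where $e>1$ and $0\le j\le1/\delta$. Put
\[ h_i=h(p_i),\qquad\beta=h(P^-(e)),\qquad t=h_1+\dots+h_j,\qquad u=1-t-\beta. \]
Then $b\ge\beta\ge h_1\ge\dots\ge h_j$ and $t\le\theta<t+\beta$, so \eqref{eq:hyp} applies. We call $(c,h_0,\dots,h_j,\beta)$ the \emph{type} of $n$. Only types that arise in this way will be considered.

Fix a type. Let $\N$ be the set of squarefree $e$ with $1<e\le x^{1-t-h_0}/c$ and $h(P^-(e))=\beta$. This set contains the factor $e$ of every $n$ of the given type. Each $e\in\N$ has at most $1/\delta$ prime factors, all greater than $x^\beta$. Hence
\begin{equation}\label{eq:se}
s(e)\le2^{1/\delta}e/P^-(e)\le2^{1/\delta}x^u.
\end{equation}
Also, $e$ is determined by the divisors $p+1$ of $\sigma(e)$ with $p\mid e$. So at most $\tau(\sigma(e))^{1/\delta}=x^{o(1)}$ elements of $\N$ share the value $\sigma(e)$.

Split $\N$ into $x^{o(1)}$ subsets on each of which $\sigma$ is injective. Split each subset further according to the value of $\lfloor\sigma(e)/x^u\rfloor$, and call the resulting nonempty sets \emph{pieces}. As $e$ runs over a piece, the points $(ce,\sigma(e))$ form a $u$-set.

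Consider all tuples
\[ (p_0,\dots,p_j,e)\in\Pp(h_0)\times\dots\times\Pp(h_j)\times\N, \]
and let $F$ be the form \eqref{eq:form} with $\gamma=\sigma(c)$. If the tuple comes from an integer $n$ of our type, then $s(n)=F(ce,\sigma(e))$. Call a tuple \emph{bad} if more than $x^{U_j(u)/2+\eta}$ elements $e'$ in the piece of $e$ satisfy $F(ce',\sigma(e'))=F(ce,\sigma(e))$. By Proposition \ref{prop:lines}, applied to each piece, the proportion of bad tuples is $o(1)$, uniformly in the type.

The number of tuples, summed over all types, is $O_\delta(x)$. Indeed, each gives an integer $cp_0\cdots p_je\le2^{j+1}x$. Such an integer has $O_\delta(1)$ prime factors exceeding $x^\delta$, so it determines $p_0,\dots,p_j,e$ in $O_\delta(1)$ ways, and these then determine $c$ and the type. Thus only $o(x)$ integers $n$ have a bad tuple, and we discard them too.

Now let $a$ be a positive integer. We count the remaining $n$ with $s(n)=a$. There are $(\log x)^{O_\delta(1)}$ choices for $(h_0,\dots,h_j,\beta)$. For each of these, there are at most $x^{2\eta+t}$ choices for $c,p_0,\dots,p_j$. Fix all of these and put $m=cp_0\cdots p_j$. Then
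\[ a=\sigma(m)\sigma(e)-me=s(m)\sigma(e)+m\,s(e). \]
Since (b) fails, $m$ has a prime factor up to $\log x$, and so $s(m)\ge m/\log x$. With \eqref{eq:se}, this gives
\[ |\sigma(e)-a/s(m)|\le2^{1/\delta}x^u\log x. \]
Therefore $e$ lies in one of $x^{o(1)}$ pieces. Since bad tuples have been discarded, each piece contributes at most $x^{U_j(u)/2+\eta}$ values of $e$. By \eqref{eq:hyp}, the total count is at most $x^{\mu+3\eta+o(1)}\le x^{\mu+4\eta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibers}]
We apply Proposition \ref{prop:transfer} with $\theta=0.348$, $b=1$, $\mu=0.3682$, and $\epsilon=0.0001$. Let $W^*$ be the continuous function that agrees with $W$ on $[0,4]$ and has slope $0.37$ thereafter, so that $W\le W^*$. By Proposition \ref{prop:U}, it suffices to show that
\[ L(t,\beta):=t+\tfrac12\Phi(R,w)\le0.3682,\qquad\text{where}\quad R=1-3t-\beta,\quad w=\beta W^*(t/\beta), \]
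throughout the region $0\le t\le\theta\le t+\beta$. (At $\beta=0$ we put $w=0.37t$, by continuity.)

The rays $t/\beta=1,2,3,4$ cut this region into five convex parts. On each part $R$ and $w$ are affine functions of $(t,\beta)$, so $L$ is convex. Only the part with $t\le\beta$ is unbounded, and there $w=1.25t$, so $L$ is nonincreasing in $\beta$. Hence the maximum of $L$ is attained at a vertex of one of the parts. The vertices are listed below, with $L$ rounded up.
\[
\begin{array}{c|llrl|l}
t/\beta&\ \ t&\ \ \beta&R\quad&\ \ w&\ \ L\\ \hline
0&0&0.348&0.652&0&0.3260\\
1&0.174&0.174&0.304&0.2175&0.3581\\
2&0.232&0.116&0.188&0.232&0.3673\\
3&0.261&0.087&0.130&0.2175&0.3679\\
4&0.2784&0.0696&0.0952&0.203232&0.3672\\ \hline
1&0.348&0.348&-0.392&0.435&0.3500\\
2&0.348&0.174&-0.218&0.348&0.3657\\
3&0.348&0.116&-0.160&0.29&0.3682\\
4&0.348&0.087&-0.131&0.25404&0.3681\\
\infty&0.348&0&-0.044&0.12876&0.3649
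\end{array}
\]
No entry in the last column exceeds $0.3682$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:fibers}, the number of $n\le x$ with $s(n)\in\A$ is at most
\[ \#\E(x)+x^{0.3683}\cdot\#\bigl(\A\cap[1,x\log x]\bigr), \]
since $s(n)\le x\log x$ for all $n\le x$. Both assertions follow, because $12/19+0.3683<1$.
\end{proof}

\section{Preimages without large prime factors: Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

We first note that $W_i^2\le4.1\,i$ for all $i\ge0$. This is checked directly for $i\le4$ and $i=18$, and it follows by convexity for $4\le i\le18$. For $i\ge19$ it follows from
\[ W_i^2=W_{i-1}^2+4+\Delta_i^2\le W_{i-1}^2+4.1. \]
By the concavity of the square root, $W(r)\le\sqrt{4.1\,r}$ for all real $r\ge0$.

We use Proposition \ref{prop:transfer} with $\theta=1/3$. If $t\le1/3<t+\beta$ and $\beta\le b$, then
\[ 1-3t-\beta\le2\bigl(\tfrac13-t\bigr)\qquad\text{and}\qquad\beta W(t/\beta)\le\sqrt{4.1\,\beta t}\le1.2\sqrt b. \]
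From \eqref{eq:Phi} we have $\Phi(R,w)\le R^++w/2$. So Proposition \ref{prop:U} gives
\[ t+\tfrac12U_j(1-t-\beta)\le\tfrac13+0.3\sqrt b. \]
Taking $\epsilon=0.01\sqrt b$, we conclude that the number of $n\le x$ with $P(n)\le x^b$ and $s(n)\in\A$ is at most
\[ o(x)+x^{1/3+0.31\sqrt b}\cdot\#\A=o(x). \]
This proves Theorem \ref{thm:smooth}.

\begin{remark}
There are at most $\prod_ip_i(p_i+1)\ll x^{2t}$ cells, so no version of Proposition \ref{prop:cells} can have an exponent smaller than $(u-2t)^+$. Even with that exponent, the left side of \eqref{eq:hyp} would be at least $(1-\beta)/3$. Since $\beta$ can be arbitrarily small, improving Proposition \ref{prop:cells} alone cannot give an exponent greater than $2/3$ in Theorem \ref{thm:main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bgt} M. Bayati, D. Gamarnik, and P. Tetali, \emph{Combinatorial approach to the interpolation method and scaling limits in sparse random graphs}, Ann. Probab. \textbf{41} (2013), 4080--4115.

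\bibitem{bcddt} K. Benli, G. Cesana, C. Dartyge, C. Dombrowsky, and L. Thompson, \emph{Sums of proper divisors with missing digits}, arXiv:2307.12859.

\bibitem{bddpt} K. Benli, C. Dartyge, C. Dombrowsky, P. Pollack, and L. Thompson, \emph{On the digits of the sum of proper divisors}, arXiv:2607.18981.

\bibitem{booker} A. R. Booker, \emph{Finite connected components of the aliquot graph}, Math. Comp. \textbf{87} (2018), 2891--2902.

\bibitem{egps} P. Erd\H{o}s, A. Granville, C. Pomerance, and C. Spiro, \emph{On the normal behavior of the iterates of some arithmetic functions}, Analytic number theory (Allerton Park, IL, 1989), Progr. Math., vol. 85, Birkh\"auser, Boston, 1990, pp. 165--204.

\bibitem{gallagher} P. X. Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem{hr} H. Halberstam and H.-E. Richert, \emph{Sieve methods}, Academic Press, London, 1974.

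\bibitem{kt} N. H. Katz and T. Tao, \emph{Bounds on arithmetic projections, and applications to the Kakeya conjecture}, Math. Res. Lett. \textbf{6} (1999), 625--630.

\bibitem{pollack14} P. Pollack, \emph{Some arithmetic properties of the sum of proper divisors and the sum of prime divisors}, Illinois J. Math. \textbf{58} (2014), 125--147.

\bibitem{pollack15} P. Pollack, \emph{Palindromic sums of proper divisors}, Integers \textbf{15A} (2015), Paper No. A13.

\bibitem{ppt} P. Pollack, C. Pomerance, and L. Thompson, \emph{Divisor-sum fibers}, Mathematika \textbf{64} (2018), 330--342.

\bibitem{troupe} L. Troupe, \emph{Divisor sums representable as the sum of two squares}, arXiv:1902.11171.

\end{thebibliography}

\end{document}
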